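\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{chngcntr}
\usepackage{hyperref}

\newcommand{\mf}{\mathfrak}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\height}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Asymptotically minimal prime filtrations]
{Asymptotically minimal prime filtrations of the powers of an ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Smirnov showed that the modules $M/I^nM$ have prime filtrations that involve finitely many primes, each $O(n^{\dim M})$ times. For Nagata rings, we prove that the optimal constant in this estimate is, prime by prime, the $\epsilon$-multiplicity. It is attained at maximal ideals but need not be attained at other primes, and the result fails for general Noetherian rings.
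\end{abstract}

\maketitle

\section{Introduction}

Fix an ideal $I$ of a Noetherian ring $R$ and a finite $R$-module $M$. A \emph{prime filtration} of a module is a finite chain of submodules, from zero to the whole module, whose successive quotients have the form $R/P$ with $P$ prime. Following work of Ratliff (\cite{Ratliff}) and Brodmann (\cite{Brodmann}) on associated primes, Huneke and Smirnov (\cite{HunekeSmirnov}) proved that the modules $M/I^nM$ have prime filtrations that together involve only finitely many primes. In their filtrations the number $\mu_P(n)$ of factors $R/P$ is $O(n^{\dim M})$, and the set of primes stabilizes if the residue fields are infinite. Later, Chen (\cite{Chen}; see also Hochster and Chen \cite{HochsterChen}) constructed filtrations of graded modules whose multiplicities are eventually polynomial.

In this paper we ask how small $\mu_P(n)$ can be. In any prime filtration, it is at least the length $h_P(n)$ of $H^0_P(M/I^nM)_P$. With $d_P=\dim M_P$, the limit of $d_P!\,h_P(n)/n^{d_P}$ is the $\epsilon$-multiplicity of Ulrich and Validashti (\cite{UlrichValidashti}); this limit exists by work of Cutkosky (\cite{Cutkosky14,Cutkosky26}). Huneke and Smirnov used the inequality to bound $h_P(n)$. We show that it is asymptotically sharp over every Nagata ring, and so over every excellent ring. Given a finite set of primes and $\delta>0$, we construct filtrations with a finite, stable set of prime factors for which
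\[
\mu_P(n)=h_P(n)+O(n^{d_P-1})
\]
at the given maximal ideals, and $\mu_P(n)\le h_P(n)+\delta n^{d_P}$ for large $n$ at the other given primes. In the local case, the length of these filtrations is within $O(n^{\dim M-1})$ of the length of a shortest prime filtration.

In general such filtrations cannot refine the $I$-adic filtration. For a refinement, the leading constant is at least the $j$-multiplicity, and already $(x^2,xy)\subset k[[x,y]]$ has $j=2$ and $\epsilon=1$. Their multiplicities cannot be polynomial in general either, because the $\epsilon$-multiplicity can be irrational (\cite{CHST}).

One would like the displayed formula to hold for all primes of all Noetherian rings. We disprove this: the Nagata hypothesis, the term $\delta n^{d_P}$, and the finiteness of the given set are each needed. The error term $O(n^{d_P-1})$ is also optimal. We do not determine the exact order of the least multiplicity when the $\epsilon$-multiplicity vanishes.

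At a maximal ideal, our method is to saturate all terms of a filtration and to control the fractional ideals that arise as the new factors. At other primes this can introduce infinitely many prime factors, so we saturate only partially, inside a finitely generated bigraded algebra. The loss is estimated by the semigroup method of Kaveh--Khovanskii (\cite{KK}) and Lazarsfeld--Musta\c{t}\u{a} (\cite{LM}), which was applied to $\epsilon$-multiplicity in \cite{Cutkosky14,CutkoskyLandsittel}. The results on graded modules and algebras that we need are proved in an appendix.

\section{Main Results}

Throughout, $R$ is Noetherian. For $k<0$, the symbol $O(n^k)$ denotes a function that vanishes for large $n$. We set $I^m=R$ for $m\le0$. Recall from \cite[Chapters 12 and 13]{Matsumura} that the class of Nagata rings contains the excellent rings, that it is closed under localization and passage to finitely generated algebras, and that a reduced Nagata ring has finite normalization.

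\begin{definition}
As in \cite{HunekeSmirnov}, an \emph{$I$-filtered module} is a finite module $M$ with submodules $M=M_0\supseteq M_1\supseteq\cdots$ such that $IM_n\subseteq M_{n+1}$ and $\bigoplus M_n$ is finite over $R[It]$. In particular, $I^nM\subseteq M_n\subseteq I^{n-c}M$ for some $c$ and all $n$. For $P\in\Supp M$ we put $d_P=\dim M_P$.

For a finite module $N$, let $h_P(N)$ be the length of $H^0_P(N)_P$ over $R_P$. Given prime filtrations of a sequence of modules $N_n$, we write $\mu_P(n)$ for the number of factors $R/P$ in the filtration of $N_n$.
\end{definition}

Since $H^0_P$ is left exact, $\mu_P(n)\ge h_P(N_n)$. The next lemma computes the difference.

\begin{lemma}\label{identity}
Let $(R,\mf m)$ be local, let $F_0\subseteq\dots\subseteq F_r=N$ be finite modules, and put $F_i^*=F_i:_N\mf m^\infty$. Then
\[
\sum_{i=1}^r h_{\mf m}(F_i/F_{i-1})=h_{\mf m}(N/F_0)+\sum_{i=1}^r\ell\big(F_i^*/(F_i+F_{i-1}^*)\big).
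\]
\end{lemma}
\begin{proof}
The map $F_{i-1}^*/F_{i-1}\to F_i^*/F_i$ has kernel $H^0_{\mf m}(F_i/F_{i-1})$ and cokernel $F_i^*/(F_i+F_{i-1}^*)$. Take lengths and sum over $i$.
\end{proof}

\begin{definition}\label{tame}
Fix $M$. Prime filtrations of a sequence of modules $N_n$ supported in $\Supp M$ are \emph{tame} if
\begin{enumerate}
\item[(a)] only finitely many primes occur, and $\mu_P(n)=O(n^{d_P})$ for each of them;
\item[(b)] for every ideal $\mf a$ there is $c$ such that $\mf a^{c(n+1)}H^0_{\mf a}(N_n/F)=0$ for all $n$ and every term $F$ of the filtration of $N_n$.
\end{enumerate}
\end{definition}

Condition (b) is a version of Swanson's linear growth property (\cite{Swanson}). Tame filtrations glue along short exact sequences to give tame filtrations.

\begin{remark}\label{negligible}
Call a sequence $N_n$ \emph{negligible} if $N=\bigoplus N_n$ is a finite graded module over the Rees ring of $I(R/\Ann M)$ and is killed by a power of $I$. Then $\dim N_P\le d_P$. By Proposition~\ref{graded}, the $N_n$ have tame filtrations with
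\[
h_P(N_n)\le\mu_P(n)=O(n^{d_P-1}).
\]
The sequences $M_n/M_{n+1}$, $M_n/I^nM$ and $I^{n-c}M/M_n$ are negligible.
\end{remark}

\begin{remark}\label{epsilon}
We use the following results of Cutkosky (\cite[Theorems 1.1 and 1.2]{Cutkosky26}). For an ideal $J$ of a $d$-dimensional Noetherian local ring $(A,\mf m)$, the limit $\epsilon(J)=\lim d!\,h_{\mf m}(A/J^n)/n^d$ exists, and
\[
\epsilon(J)=\sum_{\dim A/\mf p=d}\ell(A_{\mf p})\,\epsilon(J(A/\mf p)).
\]
Apply this to $A=R_P/\Ann M_P$ and to the idealization $A\ltimes M_P$, and subtract. By Remark~\ref{negligible} and the subadditivity of $h_P$, we may replace $I^nM$ by $M_n$ in the result. This gives
\[
\epsilon_P(M):=\lim_{n\to\infty}\frac{d_P!\,h_P(M/M_n)}{n^{d_P}}=\sum_{\mf p}\ell(M_{\mf p})\,\epsilon(I(R/\mf p)_P),
\]
where $\mf p$ runs over the primes in $\Supp M$ with $\dim(R/\mf p)_P=d_P$.
\end{remark}

\begin{theorem}\label{main}
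Let $R$ be a Noetherian ring, $I$ an ideal, and $M$ an $I$-filtered module. Let $\Sigma\subseteq\Supp M$ be finite and let $\delta>0$. The modules $M/M_n$ have prime filtrations such that
\begin{enumerate}
\item only finitely many primes occur, the set of primes that occur is the same for all large $n$, and $\mu_P(n)=O(n^{d_P})$ for every $P\in\Supp M$.
\end{enumerate}
If $R$ is a Nagata ring, the filtrations can be chosen so that, in addition,
\begin{enumerate}
\item[(2)] for every $P\in\Sigma$ and all large $n$,
\[
h_P(M/M_n)\le\mu_P(n)\le h_P(M/M_n)+\delta n^{d_P};
\]
\item[(3)] for every maximal ideal $P\in\Sigma$,
\[
\mu_P(n)=h_P(M/M_n)+O(n^{d_P-1}).
\]
\end{enumerate}
\end{theorem}

The substance of the theorem is in (2) and (3). We first prove (2) for a domain.

\begin{proposition}\label{domain}
Let $M=R$ be a Nagata domain, $I\neq0$ an ideal, $\Sigma$ a finite set of nonzero primes, and $\delta>0$. The modules $R/I^n$ have tame filtrations with $\mu_P(n)\le h_P(R/I^n)+\delta n^{d_P}$ for all $P\in\Sigma$ and all large $n$.
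\end{proposition}
\begin{proof}
By a \emph{model} we mean a finitely generated bigraded $R[s]$-algebra
\[
B=\bigoplus_{n,i\ge0}B_{n,i}t^ns^i\subseteq R[s,t]
\]
such that $I^n\subseteq B_{n,0}\subseteq\overline{I^n}$ for all $n$ and $s^at\in B$ for some $a\ge1$. For example, $R[s,It,st]$ is a model. A model gives chains of ideals
\[
I^n\subseteq B_{n,0}\subseteq B_{n,1}\subseteq\dots\subseteq B_{n,an}=R.
\]
The algebra $\bigoplus B_{n,0}t^n$ is finitely generated and integral over $R[It]$, hence finite. So $B_{n,0}\subseteq I^{n-c}$ for some $c$, and the sequences $B_{n,0}/I^n$ and $I^{n-c}/B_{n,0}$ are negligible. By Remarks~\ref{negligible} and~\ref{epsilon},
\begin{equation}\label{bottom}
h_P(R/B_{n,0})\le h_P(R/I^n)+o(n^{d_P}).
\end{equation}

Put $G=B/sB$, so that $G_{n,i}=B_{n,i}/B_{n,i-1}$, where $B_{n,-1}=0$. The dimension inequality gives $\dim B_P\le d_P+2$, hence $\dim G_P\le d_P+1$. For $P\ne0$ define
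\[
b_P(B;n)=h_P(G_n)=\sum_{i\ge1}h_P(B_{n,i}/B_{n,i-1}).
\]
For any ideal $\mf a$, a fixed power of $\mf a$ kills $H^0_{\mf a}(G)$. Since $R/B_{n,i}$ is an extension of at most $an$ components of $G$, there is $c'$ such that
\begin{equation}\label{linear}
\mf a^{c'n}H^0_{\mf a}(R/B_{n,i})=0\quad\text{for all }n,i\ge0.
\end{equation}
Thus Proposition~\ref{graded} for $G$ and Remark~\ref{negligible} for $B_{n,0}/I^n$ give tame filtrations of $R/I^n$ with $\mu_P(n)\le b_P(B;n)+O(n^{d_P-1})$ for $P\in\Sigma$. It is therefore enough to find a model such that, for each $P\in\Sigma$,
\begin{equation}\label{goal}
b_P(B;n)\le h_P(R/I^n)+\tfrac12\delta n^{d_P}+o(n^{d_P}).
\end{equation}
We use two operations on models.

\emph{Making $B/sB$ reduced.} Apply Lemma~\ref{reduced} to $B$ and $s$ to obtain $e$ and the modules $V_i$. Let $\sigma^e=s$, and let $B'$ be the integral closure of $B[\sigma]$ in $B[\sigma^{\pm1}]=R[\sigma^{\pm1},t]$. It is bigraded, finite over $B[\sigma]$, and contained in $R[\sigma,t]$. Setting $\sigma=0$ in an integral equation shows that $B'_{n,0}\subseteq\overline{I^n}$. So $B'$ is a model, with $\sigma$ in the role of $s$. We have $B'_{n,i}=\{f\in R: ft^n\in V_i\}$. Hence $B'/\sigma B'$ has no nonzero bihomogeneous nilpotents, and it is reduced.

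The models $B$ and $B[\sigma]$ have the same functions $b_P$, since $B[\sigma]_{n,i}=B_{n,\lfloor i/e\rfloor}$. The module $C=B'/B[\sigma]$ is killed by a power of $\sigma$, so $\dim C_P\le d_P+1$. Apply Lemma~\ref{additive} to the exact sequences
\begin{gather*}
0\to(0:_C\sigma)\to B[\sigma]/\sigma B[\sigma]\to B'/\sigma B'\to C/\sigma C\to0,\\
0\to(0:_C\sigma)\to C\xrightarrow{\sigma}C\to C/\sigma C\to0,
\end{gather*}
whose maps preserve the degree $n$. We get $b_P(B';n)=b_P(B;n)+O(n^{d_P-1})$ for every $P\ne0$.

\emph{Partial saturation at $P$.} Suppose that $G=B/sB$ is reduced. The ideals $B^*_{n,i}=B_{n,i}:P^\infty$ form an algebra $B^*\supseteq B$. Put $G^*=(B^*/sB^*)_P$. Then $H^0_P(G^*)=0$, and the image of $G_P$ in $G^*$ is the reduced ring $\overline G=G_P/H^0_P(G_P)$. By \eqref{linear}, $P^{c'n}G^*_n\subseteq\overline G_n$.

Apply Proposition~\ref{approx} over $R_P$, with $D=d_P+1$ and $J=\bigoplus_{i\ge1}G^*_{n,i}$. After lifting generators and clearing denominators, we obtain finitely many bihomogeneous elements of $B^*$, of positive degree in $s$, such that the algebra $B'$ which they generate over $B$ satisfies
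\[
\sum_{i\ge1}\ell\big((B^*_{n,i}/(B'_{n,i}+B^*_{n,i-1}))_P\big)\le\tfrac12\delta n^{d_P}\quad\text{for }n\gg0.
\]
Since $B'_{n,0}=B_{n,0}$, the algebra $B'$ is a model. Also $B'_{n,i}:P^\infty=B^*_{n,i}$. So Lemma~\ref{identity} over $R_P$ and \eqref{bottom} show that $B'$ satisfies \eqref{goal} at $P$. Moreover, $B'_Q=B_Q$ for every prime $Q\not\supseteq P$.

Now list $\Sigma$ as $P_1,\dots,P_r$ with $P_j\not\subseteq P_i$ for $i<j$. For $j=1,\dots,r$ in turn, perform the first operation and then the second at $P_j$. This achieves \eqref{goal} at $P_j$ and preserves it at $P_1,\dots,P_{j-1}$.
\end{proof}

For maximal ideals we need a uniform way to filter fractional ideals.

\begin{lemma}\label{fractional}
Let $R$ be a Nagata ring, $\Sigma$ a finite set of primes, and $\mf a$ the product of the maximal ideals in $\Sigma$. Let $Q\not\supseteq\mf a$ be a prime and $A=R/Q$. There are a constant $C$ and a finite set of primes $\Lambda$ with the following property. If $A\subseteq E\subseteq\Frac A$ is an $A$-module with $\mf a^mE\subseteq A$, where $m\ge1$, then $E$ has a prime filtration of length at most $Cm$, with primes in $\Lambda$, such that
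\begin{enumerate}
\item $Q$ occurs once, and all other primes strictly contain $Q$;
\item a prime $P\in\Sigma$ occurs at most $C$ times, unless $P$ is maximal and $\height P/Q\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) holds for any prime filtration of $E$. Choose $0\ne x\in\mf aA$. Multiplication by $x^m$ embeds $E/A$ in $H^0_{\mf a}(A/x^mA)$, so
\[
\ell(E/A)\le m\,\ell(H^0_{\mf a}(A/xA)).
\]
Let $Z$ be the set of maximal ideals $P\in\Sigma$ that contain $Q$ and have $\height P/Q=1$. Let $E'/A$ be the largest submodule of $E/A$ supported on $Z$. On $E/E'$ we use a composition series, in which no member of $Z$ occurs.

Let $\overline A$ be the normalization of $A$, and let $A'/A$ be the largest submodule of $\overline A/A$ supported on $Z$. Then $A'$ is a ring, $A'/A$ has finite length, and $A'_P=\overline A_P$ for $P\in Z$. So the maximal ideals $\mf n_1,\dots,\mf n_r$ of $A'$ over $Z$ are invertible. The conductor $\mf c=A:A'$ is a product of their powers, and
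\[
E'A'=\mf n_1^{-a_1}\cdots\mf n_r^{-a_r}\quad\text{with } 0\le a_j=O(m),
\]
because $A'\subseteq E'A'\subseteq x^{-m}A'$. The module $E'/\mf cE'$ embeds in $E'A'/\mf cE'\cong A'/\mf c$, so it has a composition series of bounded length.

It remains to filter $\mf cE'=\mf c\prod\mf n_j^{-a_j}$. By the Chinese remainder theorem, choose $u_j\in\mf n_j^{-1}$ that generates $\mf n_j^{-1}$ at each of the finitely many primes of $A'$ lying over $\Sigma$. The $R$-module $K_j=\mf n_j^{-1}/u_jA'$ has no member of $\Sigma$ in its support. So for any product $L$ of integer powers of the $\mf n_i$ we have $K_j\otimes_{A'}L\cong K_j$, and there is an exact sequence
\[
0\to L\xrightarrow{u_j}\mf n_j^{-1}L\to K_j\to0.
\]
Hence $\mf cE'$ has a filtration with one factor $\mf c$ and $a_j$ factors $K_j$ for each $j$. Refine it using fixed prime filtrations of $\mf c,K_1,\dots,K_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
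If $d_P=0$, then $\mu_P(n)=h_P(M/M_n)$ for every prime filtration. So we may assume that $d_P\ge1$ for all $P\in\Sigma$.

Over any Noetherian ring, gluing the filtrations of the modules $M_i/M_{i+1}$, $i<n$, from Remark~\ref{negligible} gives filtrations of $M/M_n$ that satisfy Definition~\ref{tame}(a). To obtain (1) it is then enough to carry out Step 3. In Steps 1 and 2 we assume that $R$ is Nagata.

\emph{Step 1: tame filtrations satisfying} (2). Choose a prime filtration of $M$ with factors $A_j=R/\mf p_j$. It induces a filtration of $M/M_n$ with factors $A_j/K_{j,n}$, where $I^nA_j\subseteq K_{j,n}\subseteq I^{n-c}A_j$ for some $c$. The sequences $I^{n-c}A_j/K_{j,n}$ are negligible. Filter $A_j/I^{n-c}A_j$ by Proposition~\ref{domain}, with a sufficiently small constant in place of $\delta$; if $IA_j=0$, use the trivial filtration. The glued filtrations are tame.

Let $P\in\Sigma$. The factors with $\dim(A_j)_P<d_P$ contribute $O(n^{d_P-1})$ to $\mu_P(n)$. A prime $\mf p\in\Supp M$ with $\dim(R/\mf p)_P=d_P$ occurs $\ell(M_{\mf p})$ times among the $\mf p_j$. So (2) follows from Remark~\ref{epsilon}. We arrange that it holds with $\delta/2$.

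\emph{Step 2: maximal ideals.} Let $0=F_0\subset F_1\subset\cdots$ be the filtration of $N=M/M_n$ from Step 1. Let $\mf a$ be the product of the maximal ideals in $\Sigma$, and replace each $F_i$ by $F_i^*=F_i:_N\mf a^\infty$. In a composition series of $F_0^*=H^0_{\mf a}(N)$, each maximal $P\in\Sigma$ occurs exactly $h_P(N)$ times.

Let $F_i/F_{i-1}\cong A=R/Q$ and $E=F_i^*/F_{i-1}^*$. If $Q\supseteq\mf a$, then $E=0$. Otherwise $A$ embeds in $E$, and $\mf a^{c(n+1)}E\subseteq A$ by tameness. Since $H^0_{\mf a}(E)=0$, it follows that $QE=0$ and that $E$ is torsion-free of rank one over $A$. Filter $E$ by Lemma~\ref{fractional}.

The new filtrations involve finitely many primes; call their multiplicities $\mu_P'$. If $Q\subsetneq P$, then $d_Q\le d_P-\height P/Q$. The $O(n^{d_Q})$ old factors $R/Q$ therefore contribute $O(n^{d_Q+1})=O(n^{d_P})$ to $\mu'_P(n)$. For $P\in\Sigma$, Lemma~\ref{fractional}(2) improves this to $O(n^{d_P-1})$. Hence $\mu'_P(n)=O(n^{d_P})$ for all $P$, and for $P\in\Sigma$
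\[
\mu'_P(n)=O(n^{d_P-1})+\begin{cases}h_P(N)&\text{if $P$ is maximal,}\\ \mu_P(n)&\text{otherwise.}\end{cases}
\]
This proves (2) and (3).

\emph{Step 3: stability.} Let $\Lambda$ be the finite set of primes used so far. It lies in $\Supp M/IM$, which equals $\Supp M/M_n$ for large $n$. For such $n$, each minimal prime $Q$ of this support occurs in the filtration of $M/M_n$.

Fix a prime filtration of $R/Q$ in which every $P\in\Lambda$ containing $Q$ occurs. One exists because, for $P\supsetneq Q$, the kernel of $R/Q\to R/P$ again contains a copy of $R/Q$. For each $Q$ and each large $n$, refine one factor $R/Q$ by this filtration. The primes that now occur are exactly those of the fixed filtrations. The multiplicities have changed by $O(1)$, and only at primes with $d_P\ge1$, so all the estimates persist.
\end{proof}

\begin{corollary}\label{infimum}
Let $R$ be a Nagata ring and $P\in\Supp M$. Then
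\[
\epsilon_P(M)=\inf\ \limsup_{n\to\infty}\frac{d_P!\,\mu_P(n)}{n^{d_P}},
\]
where the infimum is over all sequences of prime filtrations of the $M/M_n$ that involve finitely many primes. If $P$ is maximal, the infimum is attained.
\end{corollary}

Next we consider the total length. Suppose that $1\le d=\dim M<\infty$, and let $\lambda(n)$ be the least length of any prime filtration of $M/M_n$. Put
\[
h(n)=\sum_{d_P=d}h_P(M/M_n).
\]
Then $h(n)\le\lambda(n)$, and by Theorem~\ref{main}(1) only finitely many primes ever contribute to $h(n)$.

\begin{corollary}\label{shortest}
If $R$ is a semilocal Nagata ring or is finitely generated over $\ZZ$, then the $M/M_n$ have prime filtrations of length $h(n)+O(n^{d-1})$ that involve finitely many primes. If $R$ is finitely generated over a field, then for each $\delta>0$ they have such filtrations of length at most $h(n)+\delta n^d$ for $n\gg0$. In all these cases,
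\[
\lim_{n\to\infty}\frac{d!\,\lambda(n)}{n^d}=\sum_{d_P=d}\epsilon_P(M).
\]
\end{corollary}
\begin{proof}
A prime with $d_P=d$ is maximal. In the semilocal case, apply Theorem~\ref{main} to the set of maximal ideals in $\Supp M$.

In the other cases, start with any tame filtrations. Let $\Sigma$ consist of the maximal ideals that occur and the non-normal points of the one-dimensional factors $R/Q$. Carry out Step 2. The factors with $d_Q\le d-2$ contribute $O(n^{d-1})$ to the length. If $Q$ is not maximal and $d_Q=d-1$, then $\dim R/Q=1$, and the ring $A'$ in the proof of Lemma~\ref{fractional} is a Dedekind domain.

For these $Q$, fix $q\ge1$ and use nonzero elements $u_j\in\mf n_j^{-q}$ in that proof. Over $\ZZ$, the class group of $A'$ is finite, so for suitable $q$ we can make $K_j=\mf n_j^{-q}/u_jA'$ zero. Over a field, Riemann--Roch lets us bound $\ell(K_j)$ independently of $q$. The bottom term is now one of the finitely many modules $\mf c\prod\mf n_j^{-r_j}$ with $0\le r_j<q$. Thus each of these $O(n^{d-1})$ modules $E$ has a filtration of length at most $Cn/q+C_q$, with primes in a fixed finite set. Here $C$ is independent of $q$ over a field, and $C=0$ over $\ZZ$. The assertions follow.
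\end{proof}

The remaining remarks show that the theorem is sharp.

\begin{remark}
\emph{The error term in} (3) \emph{is optimal.} Let $A=k[[u^2,u^3]]$, $R=A[[y_1,\dots,y_{d-1}]]$, $I=(y_1,\dots,y_{d-1})$, and $M=k[[u,y_1,\dots,y_{d-1}]]$. Then $N=M/I^nM$ is free of rank $r=\binom{n+d-2}{d-1}$ over $k[[u]]$, so $h_{\mf m}(N)=0$. A saturated submodule of $N$ is the intersection of $N$ with a $k((u))$-subspace of $N[1/u]$. So saturating any prime filtration of $N$ gives $r$ factors $k[[u]]$, and these are not cyclic over $A$. By Lemma~\ref{identity}, $\mu_{\mf m}(n)\ge r$.
\end{remark}

\begin{remark}
\emph{Both} (2) \emph{and} (3) \emph{fail over a two-dimensional Noetherian local ring.} Let $k$ be a field of characteristic zero. Nagata (\cite[Appendix, Example 7]{Nagata}) constructed a regular local $k$-algebra $T$, with parameters $x,y$ and completion $k[[x,y]]$, that contains $z=(y+w)^2$ as a prime element for some $w\in xk[[x]]$. After a linear change of $y$ we may assume that $w\in x^2k[[x]]$. Then $y^2-z\in x^2T$. Put
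\[
f=xs^2-2ys+(y^2-z)/x,\qquad R=T[s]_{(x,y,s)}/(f),\qquad g=xs-y.
\]
We have $xf=g^2-z$. With $v=s+w/x$ and $a=xv-2(y+w)$, we find that $f=av$ and $2g=a+xv$. In particular, $\widehat R=k[[x,a,v]]/(av)$.

Let $P=gR:x^\infty$. Then $P\widehat R=(a+xv,v^2)$ and $\widehat R/P\widehat R=k[[x,v]]/(v^2)$. Since $R[1/x]$ is a localization of $T[g]/(g^2-z)$, the ideal $P$ is prime and $R_P$ is a discrete valuation ring with uniformizer $g$. For $n\ge1$,
\begin{align*}
P^n\widehat R&=(a^n+x^nv^n)+(x^{n-j}v^{n+j}:1\le j\le n),\\
P^{(n)}\widehat R&=(a^n+x^nv^n)+(a,v)^{n+1}.
\end{align*}
The second ideal is the saturation of the first because it has finite colength over it and its quotient ring is free over $k[[x]]$. Hence $h_{\mf m}(R/P^n)=\binom n2$.

Saturating any prime filtration of $R/P^n$ gives the factors $E_i=P^{(i)}/P^{(i+1)}$ for $0\le i<n$. For $i\ge1$, the module $\widehat E_i$ is free over $k[[x]]$ on $a^i+x^iv^i$ and $v^{i+1}$, and $v\widehat E_i\subseteq x^i\widehat E_i$. So $E_i/x^iE_i\cong(k[[x]]/(x^i))^2$, with $R$ acting through $k[[x]]/(x^i)$. Thus every cyclic submodule of $E_i$ has colength at least $i$. By Lemma~\ref{identity}, every prime filtration of $R/P^n$ has
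\[
\mu_{\mf m}(n)\ge h_{\mf m}(R/P^n)+\binom n2=2\,h_{\mf m}(R/P^n).
\]
\end{remark}

\begin{remark}
\emph{The infimum in Corollary~\ref{infimum} need not be attained.} Consider the bundle $\mathcal E=\operatorname{Syz}(x^2,y^2,z^2)(3)$, of rank two and degree zero, on the Fermat quintic over $\ZZ[1/N]$, where $5\mid N$. Brenner (\cite{Brenner}) proved that $\mathcal E$ is semistable in characteristic zero and is not strongly semistable modulo infinitely many primes $p$. Let $X=\mathbb P(\mathcal E)$, with tautological class $\xi$. On $X_\QQ$, the class $\xi$ is nef and $\xi^2=0$. For the primes $p$ just mentioned, a Frobenius pullback of $\mathcal E_p$ has a line subbundle of positive degree. Hence so does a symmetric power, and $\xi$ is big on $X_p$.

Choose a sufficiently ample $L$ and, enlarging $N$, a relative effective divisor $D\sim L-\xi$. Let
\[
R=\bigoplus_{j\ge0}H^0(X,jL),\qquad I=\bigoplus_{j\ge0}H^0(X,jL-D),\qquad P=R_+.
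\]
The fibers of $R$ over $\ZZ[1/N]$ are the section rings of the fibers of $X$, and $d_P=3$. Suppose that we are given prime filtrations of all $R/I^n$ with primes in a finite set $\Lambda$. We claim that
\[
\liminf_{n\to\infty}\frac{\mu_P(n)-h_P(R/I^n)}{n^3}>0.
\]

For each $Q\in\Lambda$ with $Q\not\supseteq P$, pick $x_Q\in P\setminus Q$. Choose one of Brenner's primes $p$ that is a nonzerodivisor on all $R/Q$, $Q\in\Lambda$, and on all $R/(Q,x_Q)$. Then $x_Q$ is a nonzerodivisor on $R/(Q,p)$. The filtrations reduce to filtrations of $R/(I^n,p)$, in which only the factors $R/(P,p)=\mathbb F_p$ have $P$-torsion. So $\mu_P(n)\ge\ell(H^0_P(R/(I^n,p)))$.

In each fiber, the saturation of $I^n$ in degree $j$ is $H^0(jL-nD)$. The image of $(I^n)_j$ modulo $p$ has dimension at most the rank of $(I^n)_j$. Therefore
\[
\mu_P(n)-h_P(R/I^n)\ge\sum_j\big(h^0(X_p,jL-nD)-h^0(X_\QQ,jL-nD)\big),
\]
and all terms are nonnegative by semicontinuity. Choose $\beta>0$ with $h^0(X_p,n\xi)\ge2\beta n^2$ for $n\gg0$. Since $\xi$ is nef with $\xi^2=0$ on $X_\QQ$, there is $\eta>0$ with $h^0(X_\QQ,n\xi+\lceil\eta n\rceil L)\le\beta n^2$ for $n\gg0$. As $jL-nD\sim n\xi+(j-n)L$, each term with $n\le j\le(1+\eta)n$ is at least $\beta n^2$. This proves the claim.
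\end{remark}

\begin{remark}
\emph{Statement} (3) \emph{cannot hold at all maximal ideals at once.} Let $A$ be the coordinate ring of a smooth affine complex curve with an invertible module $L$ of infinite order. Put $M=R=\bigoplus_{i\ge0}L^{\otimes i}$ and $I=R_+$. Then $d=2$ and $h(n)=0$. The determinant of $R/I^n$ over $A$ is $L^{\otimes\binom n2}$. Writing its class as a sum of classes taken from a fixed finite set requires at least $cn^2$ terms, for some $c>0$. So filtrations that involve finitely many primes have at least $cn^2$ factors $R/\mf m$ with $\mf m$ maximal. This also shows that $\delta$ is needed in Corollary~\ref{shortest}.
\end{remark}

\appendix
\counterwithin{theorem}{section}

\section{Graded modules and algebras}

Let $S=R[z_1,\dots,z_r]$ be a bigraded polynomial ring with $\deg z_j\in\ZZ_{>0}\times\ZZ$. For a bigraded module $G=\bigoplus_{n\ge0,\,i}G_{n,i}$, write $G_n=\bigoplus_iG_{n,i}$. The singly graded case is included by taking all second degrees to be zero. For a prime $P$ of $R$, $\dim G_P$ denotes the dimension of $G\otimes_RR_P$ over $S\otimes_RR_P$.

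\begin{lemma}\label{additive}
Let $0\to G'\to G\to G''\to0$ be an exact sequence of finite graded $S$-modules with $\dim G_P\le D$. Then
\[
h_P(G_n)=h_P(G'_n)+h_P(G''_n)+O(n^{D-2}).
\]
\end{lemma}
\begin{proof}
Localize at $P$. The cokernel $K$ of $H^0_P(G)\to H^0_P(G'')$ is finite over $S$ and is killed by a power of $P$. If $\mf q\supseteq PS$ is a prime with $\dim S/\mf q\ge D$, then $G_{\mf q}$ has finite length, so $K_{\mf q}=0$. Hence $\dim K\le D-1$ and $\ell(K_n)=O(n^{D-2})$.
\end{proof}

The next proposition is a bigraded refinement of the induction in \cite{HunekeSmirnov}; compare also \cite{Chen}.

\begin{proposition}\label{graded}
Let $G$ be a finite bigraded $S$-module and $\Sigma$ a finite set of primes of $R$. The modules $G_{n,i}$ have prime filtrations that involve finitely many primes and have the following properties, where $\mu_P(G_n)$ is the total multiplicity of $P$ over all $i$.
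\begin{enumerate}
\item $\mu_P(G_n)=O(n^{\dim G_P-1})$ for all $P$.
\item $\mu_P(G_n)=h_P(G_n)+O(n^{\dim G_P-2})$ for $P\in\Sigma$.
\item For every ideal $\mf a$ there is $c$ such that $\mf a^{c(n+1)}H^0_{\mf a}(G_{n,i}/F)=0$ for all $n,i$ and every term $F$ of the filtration of $G_{n,i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $k(P)$ be the residue field at $P$ and $f_P(G)=\dim G\otimes_Rk(P)$. We first prove the statement with (2) replaced by
\begin{enumerate}
\item[(2$'$)] $\mu_P(G_n)=O(n^{f_P(G)-1})$ for $P\in\Sigma$.
\end{enumerate}
This version passes to shifts and extensions, so it suffices to treat $G=S/\mf p$ with $\mf p$ a bigraded prime.

Suppose first that the degrees of the variables lie on at most two rays. By Noetherian induction, the statement holds for proper bigraded quotients of $G$. If $\mf p$ contains all the variables, there is nothing to prove. Otherwise, let $X$ be the set of variables on one of the rays, chosen so that $X\not\subseteq\mf p$. Let $T\subseteq G$ be the $R$-subalgebra generated by the other variables.

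The domain $G$ is also graded by the degree in $X$. For this grading the part of degree zero is $T$, and infinitely many components are nonzero finite torsion-free $T$-modules. By Nakayama's lemma, every fiber of $G$ over $T$ has positive dimension. So no prime containing $X$ is minimal in its fiber over $T$, and hence none is minimal in its fiber over $R$. By homogeneous prime avoidance, there is a homogeneous $y\in R[X]$, of first degree $m>0$, outside $\mf p$ and outside the minimal primes of $G\otimes_Rk(P)$ for all $P\in\Sigma$.

Filter $G$ by the submodules $y^jG$, and use the filtrations of $G/yG$ on the factors. Then
\[
\mu_P(G_n)=\sum_{j\ge0}\mu_P\big((G/yG)_{n-jm}\big).
\]
Only primes $P\supseteq\mf p\cap R$ occur. For these, $0\le\dim(G/yG)_P<\dim G_P$, and $0\le f_P(G/yG)<f_P(G)$ if $P\in\Sigma$. This gives (1) and (2$'$). Each $G_{n,i}/F$ is an extension of at most $n$ components of $G/yG$ and one quotient of such a component by a term of its filtration. A fixed power of $\mf a$ kills $H^0_{\mf a}(G/yG)$, so (3) follows.

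In general, the rays through the $\deg z_j$ cut the cone that they span into finitely many closed two-dimensional cones $\tau$. It is enough to filter the components of each subalgebra $G_\tau=\bigoplus_{(n,i)\in\tau}G_{n,i}$. By Gordan's lemma, $G_\tau$ is generated by finitely many monomials. Each of them is a product $m_-m_+$ of monomials in the variables lying on the two sides of the interior of $\tau$. A power of $m_-m_+$ is then a product of monomials $m_-^am_+^b$ whose degrees lie on the boundary rays of $\tau$. So $G_\tau$ is a finite module over a polynomial ring of the kind already treated.

We have $f_P(G_\tau)\le f_P(G)$, because $G_\tau$ is a graded direct summand of $G$ over $R$. We also have $\dim(G_\tau)_P\le\dim G_P$. Indeed, a finitely generated $\mathbb N$-graded domain with local degree zero part $A$ has dimension equal to $\dim A$ plus its transcendence degree over $A$. This proves (1), (2$'$) and (3).

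Finally, we check (2) for $G=S/\mf p$. If $\mf p\cap R=P$, then $(G_n)_P$ has finite length and $\mu_P(G_n)=h_P(G_n)$. If $\mf p\cap R\subsetneq P$, then $h_P(G_n)=0$ and $f_P(G)<\dim G_P$, so (2$'$) applies. The general case follows from a bigraded prime filtration of $G$ and Lemma~\ref{additive}.
\end{proof}

The following lemma is a standard consequence of the theory of Rees valuations.

\begin{lemma}\label{reduced}
Let $G$ be a reduced Nagata ring and $x\in G$ a nonzerodivisor. There is $e\ge1$ such that the sets
\[
V_j=\{f\in G_x: x^jf^e\text{ is integral over }G\},\qquad j\in\ZZ,
\]
form an increasing multiplicative filtration of $G_x$ by finite $G$-modules, $xV_j=V_{j-e}$, and the ring $\bigoplus_jV_j/V_{j-1}$ is reduced. If $G$ is bigraded and $x$ has degree zero, the $V_j$ are bigraded.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_l$ be the valuations of the height one primes containing $x$ in the normalization of $G$. Let $e$ be a common multiple of the $v_i(x)$, and put
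\[
\omega(f)=\min_i e\,v_i(f)/v_i(x)\in\ZZ\cup\{\infty\}.
\]
Then $V_j=\{f:\omega(f)\ge-j\}$ and $\omega(f^m)=m\,\omega(f)$. Together with the finiteness of the normalization, this gives the first assertions. For the last one, note that $f\in V_j$ exactly when $f\sigma^j\in G_x[\sigma]/(\sigma^e-x)$ is integral over $G$, and that integral closures in bigraded extensions are bigraded (\cite[Theorem 2.3.2]{HunekeSwanson}).
\end{proof}

The next lemma is a form of Fujita approximation (\cite{KK,LM}). The treatment of the residue field extension follows \cite{Cutkosky14}.

\begin{lemma}\label{fujita}
Let $T$ be a finitely generated $\mathbb N$-graded domain over a field $k$, with $\dim_kT_0<\infty$ and $\dim T\le D$, where $D\ge2$. Let $W\subseteq T_+$ be a graded subspace closed under multiplication, and let $W^{[m]}$ be the span of the products of elements of $W_1,\dots,W_m$. For each $\delta>0$ there is $m$ such that $\dim_kW_n/W^{[m]}_n\le\delta n^{D-1}$ for $n\gg0$.
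\end{lemma}
\begin{proof}
We may assume that $\dim T=D$. Let $K$ be the field of homogeneous fractions of degree zero. A regular system of parameters at a regular closed point of a variety with function field $K$ defines a valuation $\nu$ of $K$. Its value group is $\ZZ^{D-1}$, and its residue field has finite degree $\rho$ over $k$. Extend $\nu$ to all homogeneous fractions by giving value zero to one of least positive degree.

Let $\Gamma_j(W)$ be the set of pairs $(n,\gamma)$ such that
\[
\dim_k\{f\in W_n:\nu(f)\ge\gamma\}/\{f\in W_n:\nu(f)>\gamma\}\ge j.
\]
These sets are semigroups, and $\dim_kW_n=\sum_{j=1}^\rho\#\Gamma_j(W)_n$.

For a semigroup $\Gamma\subseteq\ZZ_{>0}\times\ZZ^{D-1}$, let $\Delta(\Gamma)$ be the convex hull of the points $\gamma/n$ with $(n,\gamma)\in\Gamma$. By \cite[Theorem 1.4]{KK}, a finitely generated $\Gamma$ contains a translate of the intersection of its group $L$ with its cone. If $L$ has rank $D$, it follows that
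\[
\#\Gamma_n=c_L\operatorname{vol}(\Delta(\Gamma))\,n^{D-1}+o(n^{D-1})
\]
along the degrees $n$ that occur in $L$, where $c_L>0$ depends only on $L$. For any $\Gamma$ with group $L$ and bounded $\Delta(\Gamma)$, the right side is still an upper bound.

The semigroup $\Gamma_1(T_+)$ has rank $D$ and has $O(n^{D-1})$ points in degree $n$. Applying the formula to its finitely generated subsemigroups, we see that $\Delta(\Gamma_1(T_+))$ has finite volume. Being convex with nonempty interior, it is bounded. Hence so is each $\Delta(\Gamma_j(W))$.

If $\Gamma_j(W)$ has rank less than $D$, it has $O(n^{D-2})$ points in degree $n$. Otherwise, choose a finitely generated subsemigroup with the same group and nearly the same volume, so that it omits at most $\delta n^{D-1}/\rho$ points in each large degree $n$. For large $m$, this subsemigroup lies in $\Gamma_j(W^{[m]})$.
\end{proof}

\begin{proposition}\label{approx}
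Let $(R,\mf m,k)$ be a Nagata local ring and let $G$ be a reduced bigraded quotient of $S$ with $\dim G\le D$, where $D\ge2$. Let $G^*\supseteq G$ be a bigraded algebra with $H^0_{\mf m}(G^*)=0$ and $\mf m^{cn}G^*_n\subseteq G_n$ for some $c$ and all $n$. Let $J\subseteq\bigoplus_{n\ge1}G^*_n$ be a bigraded ideal. For each $\delta>0$ there is $m$ such that the finitely generated algebra $G'=G[J_1,\dots,J_m]$ satisfies
\[
\ell\big(J_n/(J_n\cap G'_n)\big)\le\delta n^{D-1}\quad\text{for }n\gg0.
\]
\end{proposition}
\begin{proof}
Since $H^0_{\mf m}(G)=0$, some $x\in\mf m$ is a nonzerodivisor on $G$. It is then a nonzerodivisor on $G^*$, and $G^*_n\subseteq x^{-cn}G_n$. In particular, each $J_n$ is a finite $R$-module. Take $e$ and $V_j$ from Lemma~\ref{reduced}, and put $T=\bigoplus V_j/V_{j-1}$. This reduced ring is finite over $(G/xG)[\zeta^{\pm1}]$, where $\zeta$ is the class of $1/x$ in degree $e$. So $\dim T\le D$.

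The module $(G^*\cap V_0)/G$ is finite over $G$ and is killed by a power of $\mf m$. Its dimension is thus at most $D-1$, and its components have length $O(n^{D-2})$. The rest of $J$ is measured by
\[
W=\bigoplus_{j\ge1}(J\cap V_j)/(J\cap V_{j-1})\subseteq T,
\]
which we grade by $n$. It is closed under multiplication, and only indices $j\le ecn$ contribute to $W_n$. Since $G\subseteq V_0$, each element of $W$ is killed by a power of $\mf m$. As $T$ is reduced, $\mf mW=0$. With $W^{[m]}$ defined as in Lemma~\ref{fujita}, lifting elements of $W$ to $J$ gives
\[
\ell\big(J_n/(J_n\cap G'_n)\big)\le\dim_kW_n/W_n^{[m]}+O(n^{D-2}).
\]

Let $\mf q_1,\dots,\mf q_b$ be the minimal primes of $T$, and put $W^l=W\cap\mf q_1\cap\dots\cap\mf q_l$. Then $W^0=W$, $W^b=0$, and $W^{l-1}/W^l$ embeds in $T/\mf q_l$. If this quotient is nonzero, then $\mf mT\subseteq\mf q_l$, so $T/\mf q_l$ is a finitely generated domain over $k$. By Gordan's lemma, the sum of its components with $0\le j\le ecn$ is a finitely generated subalgebra. Graded by $n$, this subalgebra satisfies the hypotheses of Lemma~\ref{fujita}, and it contains $W^{l-1}/W^l$.

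Apply that lemma with $\delta/(2b)$ to each nonzero $W^{l-1}/W^l$, and take the largest of the resulting values of $m$. Then $\dim_kW_n/W_n^{[m]}\le\frac12\delta n^{D-1}$ for $n\gg0$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brenner}
H.~Brenner.
\newblock On a problem of Miyaoka.
\newblock In {\em Number fields and function fields---two parallel worlds}, Progr. Math. 239, pages 51--59. Birkh\"auser, 2005. arXiv:math/0407475.

\bibitem{Brodmann}
M.~Brodmann.
\newblock Asymptotic stability of ${\rm Ass}(M/I^nM)$.
\newblock {\em Proc. Amer. Math. Soc.}, 74:16--18, 1979.

\bibitem{Chen}
Y.~Chen.
\newblock {\em Filtration theorems and bounding generators of symbolic multi-powers}.
\newblock Ph.D. thesis, University of Michigan, 2019.

\bibitem{Cutkosky14}
S.~D. Cutkosky.
\newblock Asymptotic multiplicities of graded families of ideals and linear series.
\newblock {\em Adv. Math.}, 264:55--113, 2014.

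\bibitem{Cutkosky26}
S.~D. Cutkosky.
\newblock Limits of Amao multiplicities and epsilon multiplicity.
\newblock arXiv:2608.12238, 2026.

\bibitem{CHST}
S.~D. Cutkosky, H.~T. H\`a, H.~Srinivasan, and E.~Theodorescu.
\newblock Asymptotic behavior of the length of local cohomology.
\newblock {\em Canad. J. Math.}, 57:1178--1192, 2005.

\bibitem{CutkoskyLandsittel}
S.~D. Cutkosky and S.~Landsittel.
\newblock Epsilon multiplicity is a limit of Amao multiplicities.
\newblock arXiv:2404.08769, 2024.

\bibitem{HochsterChen}
M.~Hochster and Y.~Chen.
\newblock Filtration theorems, Hilbert functions, and generic freeness.
\newblock arXiv:2610.41200, 2026.

\bibitem{HunekeSmirnov}
C.~Huneke and I.~Smirnov.
\newblock Prime filtrations of the powers of an ideal.
\newblock {\em Bull. Lond. Math. Soc.}, 47:585--592, 2015. arXiv:1407.3320.

\bibitem{HunekeSwanson}
C.~Huneke and I.~Swanson.
\newblock {\em Integral closure of ideals, rings, and modules}.
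\newblock Cambridge University Press, 2006.

\bibitem{KK}
K.~Kaveh and A.~G. Khovanskii.
\newblock Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory.
\newblock {\em Ann. of Math. (2)}, 176:925--978, 2012.

\bibitem{LM}
R.~Lazarsfeld and M.~Musta\c{t}\u{a}.
\newblock Convex bodies associated to linear series.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42:783--835, 2009.

\bibitem{Matsumura}
H.~Matsumura.
\newblock {\em Commutative algebra}.
\newblock Benjamin/Cummings, second edition, 1980.

\bibitem{Nagata}
M.~Nagata.
\newblock {\em Local rings}.
\newblock Interscience, 1962.

\bibitem{Ratliff}
L.~J. Ratliff, Jr.
\newblock On prime divisors of $I^n$, $n$ large.
\newblock {\em Michigan Math. J.}, 23:337--352, 1976.

\bibitem{Swanson}
I.~Swanson.
\newblock Powers of ideals: primary decompositions, Artin--Rees lemma and regularity.
\newblock {\em Math. Ann.}, 307:299--313, 1997.

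\bibitem{UlrichValidashti}
B.~Ulrich and J.~Validashti.
\newblock Numerical criteria for integral dependence.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 151:95--102, 2011.

\end{thebibliography}

\end{document}
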